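\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{{\alpha}}
\newcommand{\de}{{\delta}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ph}{{\varphi}}
\newcommand{\lm}{{\lambda}}
\newcommand{\Gm}{{\Gamma}}
\newcommand{\Lm}{{\Lambda}}
\newcommand{\si}{{\sigma}}
\newcommand{\ow}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[Pinched volume growth and the converse of Brooks' theorem]{Pinched volume growth and the converse of Brooks' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

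\begin{abstract}
We ask how far volume growth bounds the spectrum of a graph from below. We construct regular graphs in which every sphere of radius $r$ has size $ca^{r}$, $a>1$, up to a factor arbitrarily close to one, while zero lies in the spectrum of every subgraph. This answers a question of Benjamini and Schramm in the negative, even among unimodular random graphs. For planar graphs and surfaces we prove a converse of Brooks' theorem: the bottom of the spectrum is positive once the maximal exponential growth rate is less than twice the minimal one. The factor two is sharp for graphs. We also determine the optimal Faber--Krahn exponent for graphs which grow like $\exp(r^{\al})$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
A theorem of Brooks \cite{Br} says that a spectral gap on a complete manifold of infinite volume requires exponential volume growth. Versions for strongly local forms and graphs are due to Sturm, Fujiwara and Folz \cite{Stu,Fuj,Fo}. Haeseler, Keller and Wojciechowski \cite{HKW} treated all regular Dirichlet forms without killing, see also \cite{Sh}. These results bound the spectrum from above.

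The naive converse is false, as the lamplighter group has exponential growth and no spectral gap. However, its Cayley graph contains a tree which has a gap, and one may hope that sufficiently regular exponential growth always arises in this way. Benjamini and Schramm \cite{BS2} say that a graph has \emph{pinched exponential growth} if
\begin{align*}
C^{-1}a^{r}\leq|B_{r}(x)|\leq Ca^{r}
\end{align*}
for some $a,C>1$, all vertices $x$ and all radii $r$. They proved that every finite set $A$ in such a graph has at least $c|A|/\log(2+|A|)$ neighbors outside $A$, which misses a spectral gap only by the logarithm. They then asked whether every such graph contains a tree of pinched exponential growth \cite[Problem~1]{BS2}. As they observe, this amounts to asking for a subtree with positive Cheeger constant, that is, with a spectral gap.

In this work we show that the answer is no, however tight the pinching is. We also show that for planar graphs much more than a positive answer holds under a much weaker assumption.

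\smallskip
Unless stated otherwise, graphs are simple, connected, infinite and of bounded degree. We write $B_{r}(x)$ and $S_{r}(x)$ for balls and spheres in the natural graph distance $d$. Let $\Delta\ph(x)=\sum_{y\sim x}(\ph(x)-\ph(y))$ be the Laplacian on $\ell^{2}(X)$, and let $\lm_{0}(X)$ and $\lm_{0}^{\mathrm{ess}}(X)$ be the bottom of its spectrum and of its essential spectrum. A subgraph $H$ always carries its own Laplacian on $\ell^{2}(H)$. Set
\begin{align*}
v(r)=\inf_{x\in X}|B_{r}(x)|\quad\mbox{and}\quad V(r)=\sup_{x\in X}|B_{r}(x)|.
\end{align*}
The \emph{minimal} and the \emph{maximal exponential volume growth} are
\begin{align*}
\ow\mu=\liminf_{r\to\infty}\frac{1}{r}\log v(r)\quad\mbox{and}\quad\ov\mu=\limsup_{r\to\infty}\frac{1}{r}\log V(r).
\end{align*}
If all degrees are at most $D$, then \cite{HKW} gives $\lm_{0}(X)\leq D\ow\mu^{2}/8$. We call $X$ \emph{repetitive} if for every $r$ there is an $R$ such that each ball of radius $R$ contains a copy of each ball of radius $r$.

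Our main result is the following.

\begin{thm}\label{t:main}
Let $D\geq3$ and $0<\eps<1/2$. There are $a\in[D-1-\eps,D-1]$ and a repetitive $D$-regular graph $X$ such that
\begin{align*}
\Big|\frac{|S_{r}(x)|}{a^{r}}-\frac{D}{D-1}\Big|\leq\eps\qquad\mbox{for all $x\in X$ and $r\geq1$,}
\end{align*}
while every infinite connected subgraph $H$ of $X$ satisfies
\begin{align*}
\lm_{0}(H)=\lm_{0}^{\mathrm{ess}}(H)=0.
\end{align*}
Moreover, there is a unimodular random rooted graph almost every realization of which has all of these properties.
\end{thm}

A tree of pinched exponential growth has positive Cheeger constant \cite{BS2}. Hence, the problem of Benjamini and Schramm has a negative solution.

\begin{corollary}
There are graphs of pinched exponential growth which contain no subgraph with positive Cheeger constant and no tree of pinched exponential growth.
\end{corollary}

The second theorem is a converse of Brooks' theorem in the plane.

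\begin{thm}\label{t:planar}
Let $X$ be planar or, more generally, quasi-isometric to a planar graph of bounded degree. If
\begin{align*}
\ov\mu<2\ow\mu,
\end{align*}
then $\lm_{0}(X)>0$. There is a tree with $\ov\mu=2\ow\mu>0$ and $\lm_{0}=0$.
\end{thm}

\begin{remark}
(a) Graphs of exponential growth in which no subgraph has a gap are known, see \cite{CGH} and the tree described in \cite{BS2}. Their growth is far from pinched. Amenable Schreier graphs whose spheres about one fixed vertex are comparable to those of a regular tree appear in \cite{GKN}. In Theorem~\ref{t:main} we have to control all centers, all radii and all subgraphs at once. We are not aware of earlier progress on \cite[Problem~1]{BS2}.

(b) Our graph is a limit of quotients of the regular tree with rapidly increasing injectivity radii, in the spirit of lacunary constructions of groups \cite{OOS}. Each step closes up a piece of the graph which has only very sparse exits. A typical geodesic finds an exit long before it can detect the change, so the growth is almost unaffected. A subgraph, on the other hand, has to pay for each exit with a long path.

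(c) Our graph is not vertex transitive, and we do not settle the problem for transitive graphs. For Cayley graphs it is a special case of Rosenblatt's question on supramenable groups, see \cite{Ro,KMR}.

(d) A graph with positive Cheeger constant contains a tree with the same property \cite{BS1}. So, by Theorem~\ref{t:planar}, the problem of Benjamini and Schramm has a positive solution for planar graphs. For planar graphs of polynomial growth, small cuts were found by Benjamini and Papasoglu \cite{BP}.
\end{remark}

Let us mention two applications. First, Theorem~\ref{t:planar} carries over to Riemannian surfaces of genus zero, which is a case of Brooks' original setting. The second concerns the range between polynomial and exponential growth. Pinched polynomial growth allows arbitrarily large sets with a single boundary vertex \cite{BS2}, whereas pinched exponential growth gives an almost linear isoperimetric inequality. We show in Theorem~\ref{t:intermediate} that growth like $\exp(r^{\al})$ forces the first Dirichlet eigenvalue of a finite set $A$ to be at least
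\begin{align*}
|A|^{1-2^{1-\al}-o(1)},
\end{align*}
and that this exponent is optimal for every $0<\al<1$.

\smallskip
Section~\ref{s:prelim} collects facts on coverings and three elementary estimates. Theorem~\ref{t:main} is proved in Section~\ref{s:proof} and Theorem~\ref{t:planar} in Section~\ref{s:planar}. Section~\ref{s:applications} contains the applications.

\section{Preliminaries}\label{s:prelim}
We first fix some notation. We then give an upper bound for $\lm_{0}$ on subgraphs, a maximum principle for renewal equations and a lower bound for Dirichlet eigenvalues.

\subsection{Graphs and coverings}\label{s:graphs}
For a finite set $A\subseteq X$ let $\partial A$ be the set of edges joining $A$ to $X\setminus A$. For $A\neq\emptyset$ let $\lm_{0}(A)$ be the infimum of $\langle\Delta\ph,\ph\rangle/\|\ph\|^{2}$ over $\ph\neq0$ supported in $A$. Testing with $1_{A}$ gives
\begin{align*}
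\lm_{0}(X)\leq\lm_{0}(A)\leq|\partial A|/|A|.
\end{align*}
By the Cheeger inequality \cite{Do}, $\lm_{0}(X)>0$ if and only if the Cheeger constant $\inf_{A}|\partial A|/|A|$ is positive. A \emph{bridge} is an edge whose removal disconnects the graph. A set of edges is \emph{$m$-separated} if end points of distinct edges in it have distance at least $m$.

A \emph{covering} $\pi:T\to X$ is a map which sends the neighbors of each $x$ bijectively onto the neighbors of $\pi(x)$. Paths can be lifted, so $\pi$ is onto and maps $B_{r}(x)$ onto $B_{r}(\pi(x))$. We call $\pi$ a \emph{$g$-covering} if it is injective on all balls of radius $g$. In this case $|S_{r}(x)|=|S_{r}(\pi(x))|$ for $r\leq g$. Compositions of $g$-coverings are $g$-coverings.

Two rooted graphs are close in the \emph{local topology} if large balls about their roots are isomorphic. The space of rooted graphs of degree at most $D$ is compact. A random rooted graph $(X,o)$ is \emph{unimodular} if
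\begin{align*}
\mathbb{E}\sum_{x}f(X,o,x)=\mathbb{E}\sum_{x}f(X,x,o)
\end{align*}
for all isomorphism invariant Borel functions $f\geq0$. We use two facts from \cite{AL}. If a group of automorphisms acts freely on the vertices with finitely many orbits, then a root chosen uniformly among orbit representatives gives a unimodular law. Moreover, weak limits of unimodular laws are unimodular.

\begin{lemma}\label{l:move}
Let $\Gm$ be a residually finite group of automorphisms of a finite or infinite graph, acting freely on the vertices with finitely many orbits. For every $M$ there is a normal subgroup of finite index whose non-trivial elements move every vertex by more than $M$.
\end{lemma}
\begin{proof}
Only finitely many $\gamma\neq1$ move one of the orbit representatives $x_{1},\ldots,x_{n}$ by at most $M$. Take a normal subgroup of finite index containing none of them, and use $d(\eta x_{i},\gamma\eta x_{i})=d(x_{i},\eta^{-1}\gamma\eta x_{i})$.
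\end{proof}

\subsection{Sparse cuts}
The next lemma is the only source of small spectrum in the proof of Theorem~\ref{t:main}.

\begin{lemma}\label{l:cut}
Let $E$ be an $m$-separated set of edges of $T$, $m\geq2$, such that all components of $T-E$ have at most $n$ vertices. If $\pi:T\to X$ is an $n$-covering, then $\lm_{0}(H)\leq2/m$ for every infinite connected subgraph $H$ of $X$.
\end{lemma}
\begin{proof}
Let $\ow H$ be a component of the preimage of $H$. It covers $H$ and is therefore infinite, while the components of $\ow H-E$ are finite. If each of them met at most one edge of $E\cap\ow H$, then there would be at most two of them. So, some component $A$ meets $k\geq2$ edges of $E\cap\ow H$.

Choose an end point in $A$ of each of these edges. These $k$ points have mutual distance at least $m$. As $A$ is connected, it contains at least $m/2$ vertices at distance less than $m/2$ from each of them, and these $k$ sets are disjoint. Thus, $|A|\geq km/2$. Since $A$ lies in a ball of radius $n$, we have $|\pi(A)|=|A|$. Every edge of $H$ leaving $\pi(A)$ lifts to an edge of $\ow H$ leaving $A$, and there are at most $k$ of those. Hence, $\lm_{0}(H)\leq k/|A|\leq2/m$.
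\end{proof}

\subsection{A renewal estimate}
We will use the following maximum principle to pass from small radii to all radii.

\begin{lemma}\label{l:renewal}
Let $\kappa_{t}\geq0$ satisfy $\sum_{t\geq1}\kappa_{t}=1$, let $g\geq1$, and let $w_{r}\geq0$, $r\geq1$, satisfy
\begin{align*}
w_{r}=\sum_{t=1}^{r-1}\kappa_{t}w_{r-t}+\psi_{r},\qquad r>g.
\end{align*}
Set $\xi=\sum_{r>g}\big(|\psi_{r}|+w_{1}\sum_{t\geq r}\kappa_{t}\big)$. Then, for all $r\geq1$,
\begin{align*}
\min_{1\leq s\leq g}w_{s}-\xi\leq w_{r}\leq\max_{1\leq s\leq g}w_{s}+\xi.
\end{align*}
\end{lemma}
\begin{proof}
Let $M_{r}$ and $m_{r}$ be the maximum and the minimum of $w_{1},\ldots,w_{r}$. For $r>g$ the equation gives $M_{r}\leq M_{r-1}+|\psi_{r}|$. As $m_{r-1}\leq w_{1}$, it also gives $m_{r}\geq m_{r-1}-w_{1}\sum_{t\geq r}\kappa_{t}-|\psi_{r}|$. Now sum over $r$.
\end{proof}

\subsection{A lower bound for Dirichlet eigenvalues}
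The next lemma combines the count of geodesics in \cite{BS2} with the path method of \cite{DS}. Set
\begin{align*}
W(R)=\sum_{i=0}^{R-1}V(i)V(R-1-i).
\end{align*}

\begin{lemma}\label{l:paths}
If $A\neq\emptyset$ is finite and $v(R)\geq2|A|$, then
\begin{align*}
\frac{|\partial A|}{|A|}\geq\frac{v(R)}{4W(R)}\quad\mbox{and}\quad\lm_{0}(A)\geq\frac{v(R)}{4RW(R)}.
\end{align*}
\end{lemma}
\begin{proof}
Fix a geodesic $\gamma_{xy}$ for every ordered pair with $d(x,y)\leq R$. If its $(i+1)$-st step leads from $x'$ to $y'$, then $x\in B_{i}(x')$ and $y\in B_{R-1-i}(y')$. So, each edge lies on at most $2W(R)$ of these geodesics. Let $\ph$ be supported in $A$ and let $p\in\{1,2\}$. For $x\in A$ and $y\in B_{R}(x)\setminus A$ we have
\begin{align*}
|\ph(x)|^{p}\leq R^{p-1}\sum_{\{x',y'\}\in\gamma_{xy}}|\ph(x')-\ph(y')|^{p}.
\end{align*}
There are at least $v(R)/2$ such $y$ for each $x$. Summing over $x$ and $y$ gives the first claim for $p=1$, $\ph=1_{A}$, and the second claim for $p=2$.
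\end{proof}

\begin{corollary}\label{c:poly}
Suppose that $\ov\mu<2\ow\mu$ and $\beta>\ov\mu/\ow\mu-1$. Then, there is $c>0$ such that $|\partial A|\geq c|A|^{1-\beta}$ and $\lm_{0}(A)\geq c|A|^{-\beta}$ for all finite $A\neq\emptyset$.
\end{corollary}
\begin{proof}
Choose $0<\mu_{-}<\ow\mu\leq\ov\mu<\mu_{+}$ with $\mu_{+}/\mu_{-}-1<\beta$. For some $K\geq1$ we have $v(r)\geq K^{-1}e^{\mu_{-}r}$ and $V(r)\leq Ke^{\mu_{+}r}$ for all $r$. Then, $W(R)\leq K^{2}Re^{\mu_{+}R}$, and we apply Lemma~\ref{l:paths} with $R=\lceil\log(2K|A|)/\mu_{-}\rceil$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}
Fix $D\geq3$. We call a $D$-regular graph $T$ \emph{admissible} if it has a residually finite group of automorphisms $\Gm$ which acts freely on the vertices with finitely many orbits, and which contains an element $\si$ interchanging the end points of a bridge. For $a>1$ and $c_{1},c_{2}>0$, we say that $T$ has \emph{growth} $(a,c_{1},c_{2})$ if
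\begin{align*}
c_{1}a^{r}\leq|S_{r}(x)|\leq c_{2}a^{r}\qquad\mbox{for all $x\in T$ and $r\geq1$.}
\end{align*}
The theorem will follow by iterating the next statement.

\begin{proposition}\label{p:step}
Let $T$ be admissible with growth $(a,c_{1},c_{2})$. Let $m\geq2$ and $0<\de<\min\{c_{1},a-1\}$. For every sufficiently large $g$ there are an admissible graph $\wh T$, a $g$-covering $T\to\wh T$ and $\wh a\in[a-\de,a]$ such that
\begin{itemize}
\item[(a)] $\wh T$ has an $m$-separated set of edges $\wh E$ for which the components of $\wh T-\wh E$ have bounded size,
\item[(b)] $\wh T$ has growth $(\wh a,c_{1}-\de,c_{2}+\de)$.
\end{itemize}
\end{proposition}

The proof occupies the next three subsections, in which $T$, $\Gm$, $\si$ and $m$ are fixed.

\subsection{The quotient}\label{s:quotient}
Let $e=\{o,\si o\}$ be the given bridge. Since the action is free, $\si^{2}=1$. Take a normal subgroup $N$ from Lemma~\ref{l:move} with $M=m+2$, and set
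\begin{align*}
\Lm=N\langle\si\rangle\quad\mbox{and}\quad E=\Lm e=Ne.
\end{align*}
Then, $E$ is an $m$-separated set of bridges, and $\Lm$ acts simply transitively on the oriented edges of $E$.

Let $Y$ be the component of $T-E$ containing $o$, and let $\Lm_{0}$ be its stabilizer in $\Lm$. As $E$ consists of bridges, distances in $Y$ and in $T$ agree. We call a vertex of $Y$ a \emph{port} if it lies on an edge of $E$. The group $\Lm_{0}$ acts simply transitively on the ports and has finitely many orbits on $Y$. The components of $T-E$, joined by the edges of $E$, form a tree, and $\Lm$ is simply transitive on its oriented edges. Hence, $\Lm=\Lm_{0}*\langle\si\rangle$ by Bass--Serre theory \cite[I.4.1]{Se}. None of these objects depends on $g$.

Now let $g\geq1$. Apply Lemma~\ref{l:move} to $\Lm_{0}$ and $Y$ with $M=2g$ to get a normal subgroup $N_{0}$. The quotient $P=Y/N_{0}$ is a finite simple graph, and the projection $y\mapsto\bar y$ is a $g$-covering. The images of the ports are called the ports of $P$. The finite group $Q=\Lm_{0}/N_{0}$ acts freely on $P$ and simply transitively on its ports.

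We glue copies of $P$ along their ports in the pattern of a tree. Precisely, let $\wh\Gm=Q*\langle\tau\rangle$ with $\tau$ of order two. The vertices of $\wh T$ are the classes $[\gamma,y]$ of pairs in $\wh\Gm\times P$ under the identification $[\gamma h,y]=[\gamma,hy]$, $h\in Q$. The edges are
\begin{align*}
\{[\gamma,y],[\gamma,y']\}\quad\mbox{for $y\sim y'$ in $P$,}\qquad\mbox{and}\qquad\{[\gamma,\bar o],[\gamma\tau,\bar o]\}.
\end{align*}
Let $\wh E$ be the set of edges of the second kind. We identify $P$ with the copy given by $\gamma=1$.

\begin{lemma}\label{l:quotient}
The graph $\wh T$ is admissible, there is a $g$-covering $\pi:T\to\wh T$, and Proposition~\ref{p:step}~(a) holds.
\end{lemma}
\begin{proof}
The components of $\wh T-\wh E$ are copies of $P$ indexed by the cosets $\gamma Q$. Each port lies on exactly one edge of $\wh E$, so $\wh T$ is $D$-regular. These edges join the copies according to the Bass--Serre tree of $\wh\Gm$, so they are bridges. The group $\wh\Gm$ is residually finite, being a free product of finite groups. It acts freely with finitely many orbits, and $\tau$ interchanges the end points of a bridge.

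Let $\chi:\Lm\to\wh\Gm$ be the homomorphism which extends $\Lm_{0}\to Q$ and sends $\si$ to $\tau$. Then, $\pi(\gamma y)=[\chi(\gamma),\bar y]$, for $\gamma\in\Lm$ and $y\in Y$, defines a covering with $\pi^{-1}(\wh E)=E$. Lifting paths shows that $\wh E$ is $m$-separated.

By the choice of $N_{0}$, distinct vertices of one component of $T-E$ at distance at most $2g$ have distinct images. Suppose that a geodesic of positive length at most $2g$ in $T$ is mapped to a closed walk. Then, it must use edges of $E$. So, its image induces a closed walk of positive length in the tree of copies of $P$, and such a walk backtracks. Thus, two successive edges of $E$ on the geodesic have the same image. Their end points in the component between them are distinct and have the same image, a contradiction. Hence, $\pi$ is a $g$-covering.
\end{proof}

\subsection{A growth gap}
For $x\in Y$ consider the power series
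\begin{align*}
s_{x}(z)=\sum_{y\in T}z^{d(x,y)},\qquad n_{x}(z)=\sum_{y\in Y}z^{d(x,y)},\qquad p_{x}(z)=\sum_{y\ \mathrm{port}}z^{d(x,y)}.
\end{align*}
They depend only on the $\Lm_{0}$-orbit of $x$. We write $s_{x,t}$, $n_{x,t}$ and so on for the coefficients of $z^{t}$. Let $u(z)$ be the sum of $z^{d(o,y)}$ over all $y$ which are separated from $o$ by $e$, and set
\begin{align*}
q(z)=z(p_{o}(z)-1).
\end{align*}
All oriented edges of $E$ are equivalent under $\Lm$. Therefore, the part of $T$ behind any port, seen from that port, has the series $u$. Splitting $T$ into $Y$ and these parts gives
\begin{align}\label{e:series}
s_{x}=n_{x}+p_{x}u\quad\mbox{and}\quad u=zn_{o}+qu,
\end{align}
where we used $\si$ to identify the two sides of $e$ in the second equation.

\begin{lemma}\label{l:gap}
There are $K\geq1$ and $1\leq b<a$ such that $n_{x,t}$, $p_{x,t}$ and $q_{t}$ are at most $Kb^{t}$ for all $x\in Y$ and $t\geq0$. Moreover, $q(1/a)=1$.
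\end{lemma}
\begin{proof}
By the symmetry $\si$ we have $|S_{r}(o)|=u_{r}+u_{r+1}$. Furthermore, $u_{r+1}\leq(D-1)u_{r}$ for $r\geq1$. Hence,
\begin{align}\label{e:u}
c_{1}a^{r}/D\leq u_{r}\leq c_{2}a^{r},\qquad r\geq1.
\end{align}
Comparing the coefficients of $z^{r}$ in the first equation of \eqref{e:series}, we get $\sum_{t<r}p_{x,t}a^{-t}\leq Dc_{2}/c_{1}$ for all $r$. So, $p_{x}(1/a)<\infty$. As $\Lm_{0}$ has finitely many orbits, every vertex of $Y$ is within a bounded distance of a port. Thus, $n_{x}(1/a)<\infty$ as well.

Consequently, $b_{t}=\max_{x}n_{x,t}$ satisfies $b_{t}a^{-t}\to0$. It also satisfies $b_{s+t}\leq b_{s}b_{t}$. Choosing $t_{0}$ with $b_{t_{0}}<a^{t_{0}}$, we obtain $b_{t}\leq Kb^{t}$ with $b=\max\{1,b_{t_{0}}^{1/t_{0}}\}<a$. The bounds for $p_{x}$ and $q$ follow.

In particular, $n_{o}$ and $q$ converge beyond $1/a$. By \eqref{e:series} we have $u=zn_{o}\sum_{j\geq0}q^{j}$. For $0<z<1/b$, this is finite exactly if $q(z)<1$. By \eqref{e:u}, the radius of convergence of $u$ is $1/a$. Hence, $q(1/a)=1$.
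\end{proof}

\subsection{Stability of the growth}
We now show that the quotient changes the growth rate slightly and leaves the pinching constants almost unchanged.

\begin{proof}[Proof of Proposition~\ref{p:step}]
By Lemma~\ref{l:quotient} only (b) remains. Every vertex of $\wh T$ is equivalent under $\wh\Gm$ to some $\bar x$ with $x\in Y$. Define $\wh s_{x},\wh n_{x},\wh p_{x},\wh u,\wh q$ as above with $\wh T,P,\bar x,\bar o$ in place of $T,Y,x,o$. These series satisfy \eqref{e:series} as well. Eliminating $\wh u$ gives
\begin{align}\label{e:f}
(1-\wh q\,)\wh s_{x}=f_{x},\qquad\mbox{where }f_{x}=(1-\wh q\,)\wh n_{x}+z\,\wh p_{x}\wh n_{o}.
\end{align}
A vertex or port of $P$ at distance $t$ from $\bar x$ lifts to a vertex or port of $Y$ at distance $t$ from $x$. So, the coefficients of $\wh n_{x},\wh p_{x},\wh q$ are bounded by those of $n_{x},p_{x},q$. They agree with them up to degree $g$, since $Y\to P$ is a $g$-covering. By Lemma~\ref{l:gap}, we conclude that
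\begin{align*}
\wh q_{t}\leq Kb^{t}\quad\mbox{and}\quad|f_{x,t}|\leq3K^{2}(t+1)b^{t},
\end{align*}
where $K$ and $b$ do not depend on $g$.

Fix $\rho\in(1/a,1/b)$, and set $\theta=b\rho<1$ and $\eta_{g}=K\sum_{t>g}\theta^{t}$. Let $g$ be so large that $1/a+\eta_{g}\leq\rho$. On $[0,\rho]$ we have $0\leq q-\wh q\leq\eta_{g}$. Since $q(z)/z$ is non-decreasing and $q(1/a)=1$, we also have $q(z)\geq az$ on $[1/a,\rho]$. Therefore,
\begin{align*}
\wh q(1/a)\leq1\leq\wh q(1/a+\eta_{g}).
\end{align*}
So, there is $\wh a$ with $\wh q(1/\wh a)=1$ and $1/a\leq1/\wh a\leq1/a+\eta_{g}$. As $\eta_{g}$ decays exponentially,
\begin{align}\label{e:rate}
1\leq(a/\wh a)^{g}\leq(1+a\eta_{g})^{g}\to1,\qquad g\to\infty.
\end{align}

Let $w_{r}=|S_{r}(\bar x)|\,\wh a^{-r}$, where the sphere is taken in $\wh T$. Since $\pi$ is a $g$-covering,
\begin{align}\label{e:small}
c_{1}\leq w_{r}\leq c_{2}(a/\wh a)^{g},\qquad1\leq r\leq g.
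\end{align}
The numbers $\kappa_{t}=\wh q_{t}\wh a^{-t}$, $t\geq1$, sum to one and satisfy $\kappa_{t}\leq K\theta^{t}$. As $w_{0}=1$, equation \eqref{e:f} reads
\begin{align*}
w_{r}=\sum_{t=1}^{r-1}\kappa_{t}w_{r-t}+\psi_{r},\qquad\psi_{r}=\kappa_{r}+f_{x,r}\wh a^{-r},
\end{align*}
and $|\psi_{r}|\leq4K^{2}(r+1)\theta^{r}$. Moreover, $w_{1}\leq D$. Hence, the error $\xi$ of Lemma~\ref{l:renewal} tends to zero as $g\to\infty$, uniformly in $x$. Together with \eqref{e:rate} and \eqref{e:small}, this lemma gives $\wh a\geq a-\de$ and $c_{1}-\de\leq w_{r}\leq c_{2}+\de$ for all $r\geq1$, once $g$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
It remains to iterate and pass to the limit.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $T_{0}$ be the $D$-regular tree, viewed as the Cayley graph of the free product of $D$ groups of order two. It is admissible and has growth $(D-1,c,c)$ with $c=D/(D-1)$. Set $n_{0}=1$ and $g_{0}=0$.

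For $k\geq1$, apply Proposition~\ref{p:step} to $T_{k-1}$ with $m=k+1$, $\de=2^{-k}\eps$ and some $g_{k}>\max\{g_{k-1},n_{k-1}\}$. This gives an admissible graph $T_{k}$, a $g_{k}$-covering $T_{k-1}\to T_{k}$, a rate $a_{k}$ and a $(k+1)$-separated set $E_{k}$. Let $n_{k}$ bound the size of the components of $T_{k}-E_{k}$. Then, $T_{k}$ has growth $(a_{k},c-\eps,c+\eps)$, and the $a_{k}$ decrease to some $a\in[D-1-\eps,D-1]$. For $j>k$ the composition $T_{k}\to T_{j}$ is a $g_{k+1}$-covering.

Let $(X,o)$ be any local limit of a subsequence of $(T_{j},o_{j})$, with arbitrary roots $o_{j}$. Such limits exist by compactness, and they are $D$-regular. We claim that for each $k$ there is a $g_{k+1}$-covering $T_{k}\to X$. Indeed, $T_{k}$ has finitely many orbits. After composing with automorphisms and passing to a subsequence, we may thus assume that the coverings $T_{k}\to T_{j}$ all send one fixed vertex to $o_{j}$. Identify larger and larger balls about $o_{j}$ with balls about $o$. A diagonal argument then gives a pointwise limit $T_{k}\to X$, which is again a $g_{k+1}$-covering.

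For fixed $r$ and large $k$, every sphere of radius $r$ in $X$ has the size of a sphere of radius $r$ in $T_{k}$. Letting $k\to\infty$, we get the asserted bounds for $|S_{r}(x)|$. Likewise, balls of radius $r$ in $X$ are isomorphic images of balls in $T_{k}$. As $T_{k}$ has finitely many orbits, $X$ is repetitive.

Let $H$ be an infinite connected subgraph of $X$. Since $g_{k+1}>n_{k}$, Lemma~\ref{l:cut} gives $\lm_{0}(H)\leq2/(k+1)$ for all $k\geq1$. So, $\lm_{0}(H)=0$. Zero is not an eigenvalue, because constants are not in $\ell^{2}(H)$. Hence, $\lm_{0}^{\mathrm{ess}}(H)=0$.

Finally, root each $T_{j}$ uniformly among orbit representatives. By Section~\ref{s:graphs}, a subsequential weak limit of these laws is unimodular. Every point in its support is a local limit as above.
\end{proof}

\section{Planar graphs}\label{s:planar}
In this section we prove Theorem~\ref{t:planar}. The idea of cutting a planar graph recursively goes back to Lipton and Tarjan \cite{LT}. Their separators have size $|A|^{1/2}$, which together with Corollary~\ref{c:poly} would only cover the range $\ov\mu<3\ow\mu/2$. To reach the threshold we measure separators against $|\partial A|$ instead of $|A|$.

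\subsection{Separators}
We need the following known result.

\begin{lemma}\label{l:sep}
There is an absolute constant $K$ with the following property. Let $G$ be a finite planar graph, not necessarily connected, in which every vertex is within distance $\rho\geq1$ of a set of at most $k$ vertices. For any non-negative weights on the vertices there is a partition of the vertex set into $A_{1},A_{2},Z$ such that $|Z|\leq K\rho\sqrt k$, no edge joins $A_{1}$ to $A_{2}$, and each $A_{i}$ carries at most two thirds of the total weight.
\end{lemma}
\begin{proof}
By the bound of \cite{DFHT} for planar graphs with a $(k,\rho)$-center, the branch-width of $G$ is $O(\rho\sqrt k)$, and hence so is its tree-width. A graph of tree-width $w$ has such a partition with $|Z|\leq w+1$, see \cite[Chapter~7]{Cy}.
\end{proof}

\begin{proposition}\label{p:planar}
Let $X$ be planar with $\ow\mu>0$. Suppose that $|\partial A|\geq c|A|^{\theta}$ for some $c,\theta>0$ and all finite $A$. Then, $X$ has positive Cheeger constant.
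\end{proposition}
\begin{proof}
Let $D$ bound the degrees. For real $k\geq2$ let $\Phi(k)$ be the largest size of a finite set $A$ with $|\partial A|\leq k$. By assumption, $\Phi(k)\leq(k/c)^{1/\theta}$.

Let $A$ be such a set. It contains no ball of radius $r$ with $v(r)>|A|$. As $\ow\mu>0$, every vertex of $A$ is therefore within distance $O(\log k)$, inside $A$, of one of the at most $k$ vertices which lie on an edge of $\partial A$. Give each vertex of $A$ the number of edges of $\partial A$ at it as its weight, and apply Lemma~\ref{l:sep} to the graph induced on $A$. For $k\geq k_{0}$, with $k_{0}$ large, we get a partition $A_{1},A_{2},Z$ with $D|Z|\leq k^{2/3}$.

The weights $w_{i}$ of $A_{i}$ satisfy $w_{i}\leq2k/3$ and $w_{1}+w_{2}\leq k$. Set $k_{1}=\max\{w_{1},k/3\}$ and $k_{2}=k-k_{1}$. Then, $k_{i}\in[k/3,2k/3]$ and $|\partial A_{i}|\leq k_{i}+k^{2/3}$. Hence,
\begin{align}\label{e:rec}
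|A|\leq\Phi(k_{1}+k^{2/3})+\Phi(k_{2}+k^{2/3})+k^{2/3}.
\end{align}
Let $\gamma=(1/3)^{3/4}+(2/3)^{3/4}>1$. Enlarge $k_{0}$ so that, for $k\geq k_{0}$,
\begin{align*}
k^{2/3}\leq k/12\quad\mbox{and}\quad3k^{2/3}\leq(\gamma-1)k^{3/4}.
\end{align*}
Choose $M\geq1$ such that
\begin{align}\label{e:ind}
\Phi(k)\leq M(k-k^{3/4})
\end{align}
on $[k_{0}/3,k_{0}]$. Now let $k>k_{0}$ and assume \eqref{e:ind} on $[k_{0}/3,3k/4]$. Both arguments of $\Phi$ in \eqref{e:rec} lie in this interval. By concavity, $k_{1}^{3/4}+k_{2}^{3/4}\geq\gamma k^{3/4}$. Thus,
\begin{align*}
|A|\leq M(k+3k^{2/3}-\gamma k^{3/4})\leq M(k-k^{3/4}).
\end{align*}
By induction, \eqref{e:ind} holds for all $k\geq k_{0}/3$. In particular, $|A|\leq Mk_{0}|\partial A|$ for all finite $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:planar}}
We combine the last proposition with the estimate from Section~\ref{s:prelim}.

\begin{proof}[Proof of Theorem~\ref{t:planar}]
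If $\ov\mu<2\ow\mu$, then $\ow\mu>0$, and Corollary~\ref{c:poly} applies with some $\beta<1$. So, $|\partial A|\geq c|A|^{\theta}$ with $\theta=1-\beta>0$. Among graphs of bounded degree, inequalities of this form with $0<\theta\leq1$ are invariant under quasi-isometries \cite{Ka}, and so is the condition $\ow\mu>0$. Hence, Proposition~\ref{p:planar} applies to the planar graph which is quasi-isometric to $X$. The positivity of its Cheeger constant passes back to $X$, and $\lm_{0}(X)>0$.

For the last statement take the \emph{canopy tree}: a ray $x_{0},x_{1},\ldots$ in which $x_{n+1}$ is joined to the root of a binary tree of depth $n$, for each $n\geq0$. Every ball of radius $r$ has at least $2^{\lfloor r/2\rfloor}$ and at most $3\cdot2^{r}$ vertices. These orders are attained at $x_{0}$ and at $x_{r}$, respectively. So, $\ov\mu=\log2=2\ow\mu$. There are arbitrarily large sets with one boundary edge, and thus $\lm_{0}=0$.
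\end{proof}

\begin{remark}
Without planarity, the same threshold governs transience. Indeed, the bound $\lm_{0}(A)\geq c|A|^{-\beta}$ of Corollary~\ref{c:poly} implies that the heat kernel is $O(t^{-1/\beta})$, see \cite[Chapter~5]{Gr}. So, every graph with $\ov\mu<2\ow\mu$ is transient, whereas the canopy tree is recurrent.
\end{remark}

\section{Applications}\label{s:applications}

\subsection{Surfaces}
For a Riemannian surface $M$ we define $\ow\mu$ and $\ov\mu$ as before, using the area of geodesic balls. Genus zero means that $M$ is homeomorphic to an open subset of the sphere.

\begin{corollary}
Let $M$ be a complete surface of genus zero with curvature bounded below and positive injectivity radius. If $\ov\mu<2\ow\mu$, then the bottom of the spectrum of the Laplace--Beltrami operator is positive.
\end{corollary}
\begin{proof}
Take a maximal $1$-separated subset of $M$. For $L\geq3$ let $X_{L}$ be the graph in which two of its points are joined if their distance is at most $L$. This graph has bounded degree, and its distance $d$ satisfies
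\begin{align*}
d_{M}/L\leq d\leq d_{M}/(L-2)+1.
\end{align*}
Balls of radius $1/2$ and $1$ have areas bounded above and below, see \cite{Ka}. Hence, $\ow\mu(X_{L})\geq(L-2)\ow\mu(M)$ and $\ov\mu(X_{L})\leq L\ov\mu(M)$. For large $L$ we get $\ov\mu(X_{L})<2\ow\mu(X_{L})$.

Draw each edge of $X_{3}$ as a minimizing geodesic. Each of these meets boundedly many others, and two of them meet in at most two points or in one common segment. Declare the crossings and the ends of common segments to be vertices. This gives a planar graph of bounded degree which is quasi-isometric to $M$, and so to $X_{L}$. By Theorem~\ref{t:planar}, $X_{L}$ has positive Cheeger constant. By \cite{Ka} the same is true for $M$, and Cheeger's inequality concludes the proof.
\end{proof}

\subsection{Intermediate growth}
We finally determine which Faber--Krahn inequality is forced by stretched exponential growth.

\begin{thm}\label{t:intermediate}
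Let $0<\al<1$ and $\beta=2^{1-\al}-1$. Suppose that $r^{-\al}\log|B_{r}(x)|$ converges to a positive constant as $r\to\infty$, uniformly in $x$. Then,
\begin{align*}
\lm_{0}(A)\geq|A|^{-\beta-o(1)},\qquad|A|\to\infty.
\end{align*}
There is a graph satisfying the assumption which has finite sets $A$ of unbounded size with $\lm_{0}(A)\leq|A|^{-\beta+o(1)}$.
\end{thm}
\begin{proof}[Proof of the lower bound]
Let $c$ be the limit and let $R$ be minimal with $v(R)\geq2|A|$. Then, $\log v(R)\sim cR^{\al}\sim\log|A|$. As $i^{\al}+j^{\al}\leq2^{1-\al}(i+j)^{\al}$, we have $\log W(R)\leq(2^{1-\al}+o(1))cR^{\al}$. Now apply Lemma~\ref{l:paths}.
\end{proof}

The second statement is proved by the following example. It is a lamplighter graph in which lamps reappear along the way, an idea borrowed from permutational wreath products \cite{BE}.

\begin{example}
\emph{Labelings of the line.} Let $\gamma$ be the golden ratio, $u_{j}=e^{-\sqrt j}$ and $\ell_{j}=u_{j}-u_{j+1}$ for $j\geq0$. Give the edge $\{t,t+1\}$ of $\Z$ the \emph{level} $j$ if the fractional part of $t\gamma+1/2$ lies in $[u_{j+1},u_{j})$. By the discrepancy bound for $\gamma$, see \cite[Chapter~2, Theorem~3.4]{KN}, there is $K$ such that the number of edges of level $j$ among any $r$ consecutive edges differs from $\ell_{j}r$ by at most $K\log(r+1)$. Likewise, only $O(\log r)$ of these edges have a level above $\log^{2}r$. Set
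\begin{align*}
k_{j}=\lceil\ell_{j}u_{j}^{-1/(1-\al)}\rceil\quad\mbox{and}\quad F(r)=\sum_{j\geq0}\min\{k_{j},\ell_{j}r\}.
\end{align*}
Since $u_{j+1}/u_{j}\to1$, we have
\begin{align*}
F(r)\sim\int_{0}^{1}\min\{u^{-1/(1-\al)},r\}\,du\sim r^{\al}/\al.
\end{align*}
In a \emph{standard labeling}, the successive edges of level $j$ run periodically through the labels $(j,1),\ldots,(j,k_{j})$ in some cyclic order. Then, any $r$ consecutive edges carry $F(r)+O(\log^{3}r)$ different labels.

An \emph{$R$-labeling} is defined in the same way, with $k_{j}$ replaced by
\begin{align*}
\min\{k_{j},\lceil\ell_{j}R+K\log(R+1)\rceil\}.
\end{align*}
On any $R$ consecutive edges it agrees with some standard labeling. Indeed, if $k_{j}$ has been lowered, then no label of level $j$ is repeated on these edges. On the whole of $[-2R,2R]$ it uses at most $F(R)+O(\log^{3}R)$ labels.

\smallskip
\emph{The graph.} For $R=4^{k}$, $k\geq1$, fix an $R$-labeling and define a tree $H_{R}$ as follows. Start with the \emph{spine} $[-R,R]$, carrying the $R$-labeling. At each of its vertices $x$ divisible by $\lfloor R/\log R\rfloor$ attach a ray, which is a copy of $[x,\infty)$ if $x\geq0$ and of $(-\infty,x]$ otherwise. Call the first $R/2$ edges of a ray its \emph{tube}. Give the ray a standard labeling which agrees with the $R$-labeling on the tube. Let $Z$ be the set of labels occurring both on the tube and on the next $R/2$ edges of this ray. By inclusion and exclusion,
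\begin{align}\label{e:Z}
|Z|=2F(R/2)-F(R)+O(\log^{3}R).
\end{align}
Join the $R$-th vertex of the rightmost ray of $H_{R}$ to the $4R$-th vertex of the leftmost ray of $H_{4R}$ by an unlabeled edge. This gives a tree $H$ of degree at most three.

Consider pairs $(y,\omega)$, where $y\in H$ and $\omega$ is a finitely supported $\{0,1\}$-valued function on the set of labels. If $y$ lies in a tube, we require $\omega$ to vanish on those labels of the corresponding set $Z$ which do not occur between $y$ and the outer end of the tube. Two pairs are adjacent if their vertices are joined by an edge of $H$ and their functions agree away from the label of that edge. Let $X$ be the component containing the pairs $(y,0)$. Its degrees are at most six.

\smallskip
\emph{Upper volume bound.} A ball of radius $r$ in $H$ meets $O(\log r)$ of the trees $H_{R}$ with $R\leq r$ and at most two others. It contains $O(\log r)$ branch points of each. So, a walk of length at most $r$ from a given vertex traces out a subtree with at most $r$ edges which consists of $O(\log^{2}r)$ segments. There are at most $(r+1)^{O(\log^{2}r)}$ such subtrees. Each has at most $\ell_{j}r+O(\log^{3}r)$ edges of level $j$, and $O(\log^{3}r)$ edges of level above $\log^{2}r$. Hence, it carries at most $F(r)+O(\log^{5}r)$ labels. It follows that $\log_{2}V(r)\leq F(r)+O(\log^{5}r)$.

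\smallskip
\emph{Lower volume bound.} We exhibit, from each $(y,\omega)$, a path in $H$ along which the final values at all labels met can be prescribed freely.
\begin{itemize}
\item If $y$ lies on a ray beyond its tube, walk outwards for $r$ steps.
\item If $y$ lies in a tube and $r\leq R$, walk inwards and continue along the spine in the same direction of $\Z$. This only relaxes the constraint on $\omega$, and we traverse a copy of $r$ consecutive edges of the $R$-labeling.
\item If $y$ lies in a tube and $r\geq R$, walk outwards, setting the labels of $Z$ to zero while in the tube. This respects the constraint. At least $R/2$ steps remain after the tube, so all labels of $Z$ are met again.
\item If $y$ lies on the spine and $r\leq R$, walk along the spine towards its more distant end. If $r>R$, either do this for $R$ steps, or go to a ray in at most $R/\log R$ steps and use the previous case.
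\end{itemize}
In each case we reach at least $2^{(1-o(1))F(r)}$ vertices, uniformly in $y$ and $R$. Thus, $X$ satisfies the assumption of Theorem~\ref{t:intermediate}.

\smallskip
\emph{Small eigenvalues.} Let $I$ be the set of labels on the spine and the tubes of $H_{R}$, so that $|I|\leq F(R)+O(\log^{3}R)$. Let $A$ be the set of all $(y,\omega)\in X$ with $y$ on this spine or in one of these tubes and $\omega$ supported in $I$. Walking along the spine shows that $\log_{2}|A|\sim F(R)$. An edge can leave $A$ only at the outer end of one of the $O(\log R)$ tubes, where $\omega$ vanishes on $Z$. By \eqref{e:Z},
\begin{align*}
\log_{2}|\partial A|\leq2F(R)-2F(R/2)+o(F(R)).
\end{align*}
Since $2F(R/2)\sim2^{1-\al}F(R)$, we obtain $\lm_{0}(A)\leq|\partial A|/|A|\leq|A|^{-\beta+o(1)}$ as $R\to\infty$. This completes the proof of Theorem~\ref{t:intermediate}.
\end{example}

\end{document}
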